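# A necessary and sufficient condition on inducing variables for variational Gaussian processes in linear inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianarisoa and Szabó gave sufficient conditions for the inducing-variable variational posterior to contract in a linear inverse problem. In the mildly ill-posed case we determine exactly which inducing variables reproduce the rate and the exponential tail of the true posterior. The condition is a bound on the operator norm of the prior covariance of $f$ given the inducing variables. It involves the forward operator only through its degree of ill-posedness. For point evaluations of a Matérn prior it needs polynomially fewer points than the earlier condition, and it covers cases where the Kullback–Leibler method of proof fails. We also remove the commutation assumption, reduce the smoothness restriction to its sharp threshold, and prove adaptation to unknown smoothness without logarithmic loss.

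## 1. Setting

Let $H$ be a real Hilbert space with norm $\|\cdot\|$ and orthonormal basis $(e_j)_{j\ge1}$, and write $f_j=\langle f,e_j\rangle$. Let $A:H\to L^2(G)$ be a known bounded linear operator. We observe
$$Y_i=Af_0(X_i)+Z_i,\qquad i=1,\dots,n,$$
together with the $X_i$, where $X_i\sim G$ and $Z_i\sim N(0,1)$ are all independent. The truth lies in
$$\mathcal F_\beta=\Big\{f:\ \|f\|_\beta^2:=\sum_j j^{2\beta}f_j^2\le R^2\Big\},\qquad\beta>0.$$
It may vary with $n$, so our results are uniform over $\mathcal F_\beta$.

The prior $\Pi$ is a centred Gaussian measure on $H$ with reproducing kernel Hilbert space $\mathbb H$. Fix positive nonincreasing sequences $(\kappa_j)$ and $(\lambda_j)$ with $\sum\lambda_j<\infty$. Put $\tau_j=\lambda_j\kappa_j^2$ and $|h|_\lambda^2=\sum h_j^2/\lambda_j$. We assume, for some $a\ge1$ and $\gamma\ge0$:

**(A1)** $\mathbb H=\{h:|h|_\lambda<\infty\}$, and
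$$a^{-1}|h|_\lambda^2\le\|h\|_{\mathbb H}^2\le a|h|_\lambda^2,\qquad a^{-1}\sum\kappa_j^2f_j^2\le\|Af\|_{L^2(G)}^2\le a\sum\kappa_j^2f_j^2 .$$

**(A2)** $\sup_x|Ae_j(x)|\le a\kappa_jj^\gamma$ and $\sum j^{2\gamma}\tau_j<\infty$.

The prior covariance need not commute with $A^*A$. By (A2), $Ah(x)=\sum h_jAe_j(x)$ is a continuous functional of $h\in\mathbb H$, and the same series defines $Af(x)$ in $L^2(\Pi)$. Define $\Phi:\mathbb H\to\mathbb R^n$ by $\Phi h=(Ah(X_i))_{i\le n}$.

We consider two regimes.

* **Mild:** $\kappa_j=j^{-p}$ and $\lambda_j=j^{-1-2\alpha}$, with $p\ge0$ and $\alpha>0$. The summability in (A2) then means $\alpha+p>\gamma$. We write
$$\nu=1+2\alpha+2p,\qquad k_n=n^{1/\nu},\qquad r_n=k_n^{-(\alpha\wedge\beta)},\qquad\varepsilon_n=k_n^{-p}r_n .$$
For $\alpha=\beta$, $r_n$ is the minimax rate for $f_0$ and $\varepsilon_n$ is the minimax rate for $Af_0$.
* **Severe:** $\kappa_j=e^{-c_1j^p}$ and $\lambda_j=j^{-\alpha}e^{-c_2j^p}$, with $c_1,c_2,p>0$ and $\alpha\ge0$.

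**The variational posterior.** Inducing variables $u=(u_1,\dots,u_m)$ are measurable linear functionals of $f$. Their representers span a subspace $V\subset\mathbb H$. Let $P$ be the $\mathbb H$-orthogonal projection onto $V$, and let $V^\perp$ be its kernel.

Under $\Pi$, the residual $f^\perp=f-\mathbb E_\Pi(f\mid u)$ is independent of $u$. Its covariance is $\Sigma_u=\iota(I-P)\iota^*$, where $\iota:\mathbb H\to H$ is the inclusion. The kernel matrix and its low-rank approximation are $K=\Phi\Phi^*$ and $Q=\Phi P\Phi^*$. With suprema over the $\mathbb H$-unit vectors $z\in V^\perp$,
$$\delta_u:=\|\Sigma_u\|=\sup_z\|z\|^2,\qquad\|K-Q\|=\sup_z|\Phi z|^2.\tag{1}$$

Titsias's variational posterior $\Psi_u$ ([2]; [1, §2.2]) is the law of $F+f^\perp$. Here $F$ is independent of $f^\perp$ and has density on $V$ proportional to
$$\exp\big(-\tfrac12|Y-\Phi v|^2-\tfrac12\|v\|_{\mathbb H}^2\big).\tag{2}$$
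Its mean $\hat f_u\in V$ maximises (2). The choice $u=(Af(X_i))_{i\le n}$ gives $Q=K$ and the exact posterior.

The functionals may be chosen measurably from the data, and are then held fixed in these definitions. The *population spectral features* are $u_j=f_j$. The *empirical spectral features* are the leading principal components of $(Af(X_i))_{i\le n}$.

We say that $\Psi_u$ *contracts at rate* $s_n$ if $\mathbb E\,\Psi_u(\|f-f_0\|>M_ns_n)\to0$ for every $M_n\to\infty$. Constants $c,C$ depend only on the fixed model parameters.

## 2. Previous results

The best result I know for this problem is Theorem 1 of Randrianarisoa and Szabó [1]. It assumes that $(e_j)$ diagonalises both $A^*A$ and the prior covariance, that the supremum bound in (A2) holds, and that
$$\mathbb E\|K-Q\|\le C,\tag{3}$$
together with a bound on $\mathbb E\operatorname{tr}(K-Q)$. It gives contraction at rate $r_n$ in the mild case if $(\alpha\wedge\beta)+p>3/2+2\gamma$. In the severe case it gives the rate $(\log n)^{-\beta/p}$ if $p\ge1$. Non-commuting priors and adaptation are left open there.

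That proof bounds the Kullback–Leibler (KL) divergence from $\Psi_u$ to the posterior, by $Cn\varepsilon_n^2$ in the mild case, and applies a transfer theorem of Ray and Szabó [3]. It builds on [4, 5], and later work on other approximations uses the same route [6, 7].

For direct regression ($A=I$), Nieman, Szabó and van Zanten [8] show that too few population spectral features give a suboptimal rate. Nieman and Szabó [9] prove adaptation by maximising the evidence lower bound. Their inducing-variable results concern spectral features and require $\beta>1+2\gamma$ in our normalisation.

More is known about methods without approximation:

* In the commuting case the exact posterior mean is a kernel ridge estimator. Zhang, Li and Lin [10], improving on [11], obtain its minimax rate under a condition that reads $\beta+p>\gamma$ here.
* Rosa [12] weakens smoothness assumptions for exact posteriors in direct regression by matrix concentration.
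* Conditions of type (A1) are used for exact posteriors in white noise in [13].

Lemma 6 below is the standard tool of the first two items, and I claim no novelty for it.

## 3. New results

Assumptions (A1) and (A2) are in force in Theorems 1–4.

**Theorem 1 (mild case).** *Let $\beta>0$. For arbitrary, possibly data-dependent, inducing variables the following are equivalent.*

*(i) $\delta_u=O_P(k_n^{-1-2\alpha})$.*

*(ii) For every $M_n\to\infty$, with probability tending to one,*
$$\Psi_u\big(\|f-f_0\|>M_nr_n\big)\le e^{-n\varepsilon_n^2}.$$

*Moreover:*

*(a) $\|K-Q\|=O_P(1)$ implies (i). This holds for $m\ge\lfloor k_n\rfloor$ population or empirical spectral features.*

*(b) For any $m$ inducing variables and all data, $\Psi_u(\|f-f_0\|\le cm^{-\alpha})\le e^{-m}$. Thus for $\alpha\le\beta$, no method with $m=o(k_n)$ contracts at rate $r_n$.*

**Theorem 2 (severe case).** *Let $J=\max\{j:n\tau_j\ge1\}$. Suppose that $\|K-Q\|=O_P(1)$, or that $\delta_u\le\lambda_J/(4a)$ with probability tending to one. Then $\Psi_u$ contracts at rate $(\log n)^{-\beta/p}$.*

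These two theorems contain Theorem 1 of [1]. An exponential tail as in (ii) was proved there only for the exact posterior.

The next theorem shows that (i) is much weaker than (3). Let $H=L^2(\mathbb R^d/\mathbb Z^d)$, with the real Fourier basis ordered by frequency and $e_1=1$. Take the Matérn prior $N(0,(1-\Delta)^{-\sigma})$ with $\sigma=d(\alpha+\frac12)$. One admissible $A$ is convolution with a kernel whose Fourier coefficients have modulus of order $(1+|l|)^{-pd}$, with any design density bounded above and away from zero.

**Theorem 3 (inducing points).** *In this setting, consider the mild case with $\alpha=\beta$. Let $u=(f(t))_{t\in T_n}$, where $T_n$ is a deterministic set of $m_n$ points with fill distance $h_n=\sup_t\operatorname{dist}(t,T_n)$.*

*(a) $\Psi_u$ contracts at the minimax rate, uniformly over $\mathcal F_\beta$, if and only if $h_n=O(k_n^{-1/d})$. In particular, a grid of order $n^{1/(1+2\beta+2p)}$ points suffices.*

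*(b) Condition (3) forces $m_n\ge cn^{1/(1+2\beta)}$.*

*(c) Suppose $p>1/2$ and $m_n=O(k_n)$. With probability tending to one,*
$$\mathrm{KL}\big(\Psi_u\,\|\,\Pi(\cdot\mid X,Y)\big)\ge ck_n^{2p}\gg n\varepsilon_n^2.$$
*Also, $\Psi_u(\|Af-Af_0\|_{L^2(G)}\le M\varepsilon_n)\le CMk_n^{1/2-p}$ for all $M>0$.*

For $d=p=\beta=1$, order $n^{1/5}$ points suffice, whereas (3) needs order $n^{1/3}$. By (c), the variational posterior can be optimal for $f_0$ and polynomially suboptimal for $Af_0$. So (a) is out of reach of the KL bound used in [1], and of any argument that first establishes the optimal forward rate.

For adaptation we rescale the prior in the mild case. For real $k\ge1$, let $\Pi_k$ be the law of $\sqrt{t_k}\,f$, where $f\sim\Pi$ and $t_k=k^\nu/n$. Fix $\beta_0>\max(0,\gamma-p)$, and let $\mathcal K$ be the set of powers of two in $[1,n^{1/(1+2\beta_0+2p)}]$.

For each $k\in\mathcal K$ choose inducing variables $u^{(k)}$, which may depend on $X$ but not on $Y$. Let $\Psi_k,K_k,Q_k$ be the resulting objects under $\Pi_k$. For $\vartheta\in\{0,1\}$, let $\hat k$ minimise
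$$\mathcal C_k=Y^\top(I+Q_k)^{-1}Y+\log\det(I+Q_k)+\vartheta\operatorname{tr}(K_k-Q_k).$$
For $\vartheta=1$ this is maximisation of the evidence lower bound.

**Theorem 4 (adaptation).** *Suppose that, for a constant $L\ge1$, with probability tending to one,*
$$\delta_{u^{(k)}}\le Lk^{-1-2\alpha}\quad\text{for all }k\in\mathcal K,$$
*where $\delta$ is computed under $\Pi$. If $\vartheta=1$, suppose also that $\mathbb E\operatorname{tr}(K_k-Q_k)\le Lk$. Then, for every $\beta\in[\beta_0,\alpha+\frac12]$, $\Psi_{\hat k}$ contracts at rate $n^{-\beta/(1+2\beta+2p)}$.*

*Both hypotheses hold for $k$ population or empirical spectral features. In the setting of Theorem 3, the first holds for grids of order $k$ points.*

The upper limit $\alpha+\frac12$ is familiar from scale selection for exact posteriors in white noise [14].

Finally, the threshold $\alpha+p>\gamma$ cannot be lowered. Call $s_n$ a *lower rate* if, for large $n$, every estimator, randomised or not, has error at least $cs_n$ with probability at least $1/4$ for some $f_0\in\mathcal F_\beta$.

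**Theorem 5 (sharp threshold).**

*(a) For every $p\ge0$ and $\gamma>0$ there is an operator with $\kappa_j=j^{-p}$, satisfying the bounds on $A$ in (A1) and (A2), for which $n^{-\beta/(1+2\gamma)}$ is a lower rate. If $\beta+p<\gamma$, no method attains $n^{-\beta/(1+2\beta+2p)}$ for this operator.*

*(b) If $\beta+p\le\gamma$, then for every operator satisfying these bounds, a variational posterior with a rescaled prior contracts at rate $(n/\log n)^{-\beta/(1+2\gamma)}$.*

*(c) For the Radon transform of [1], the variational posterior with $\alpha=\beta$ and $\lfloor k_n\rfloor$ spectral features attains $n^{-\beta/(3/2+2\beta)}$ for all $\beta>1/4$. For $\beta<1/4$ no method does, because $n^{-\beta/2-\epsilon}$ is a lower rate for every $\epsilon>0$.*

The Radon result of [1] requires $\beta>9/4$. I do not claim a converse in the severe case, and the bounds in Theorem 5(a) and (b) differ by a logarithmic factor.

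## 4. Finite-sample bounds

This section uses only (A1), (A2) and $n\tau_1\ge1$. Put
$$\|h\|_X^2=\|h\|_{\mathbb H}^2+|\Phi h|^2,\qquad w_j=\lambda_j^{-1}+n\kappa_j^2,\qquad\omega=\max_jw_j^{-1},\qquad J=\max\{j:n\tau_j\ge1\}.$$
Treating $j\le J$ and $j>J$ separately, and using $n\tau_J\ge1>n\tau_{J+1}$, we get
$$\omega\le\max\Big\{\frac1{n\kappa_J^2},\lambda_{J+1}\Big\}\le\min\Big\{\lambda_J,\frac1{n\kappa_{J+1}^2}\Big\}.\tag{4}$$
Let $\pi_q$ be the $H$-orthogonal projection onto $H_q=\operatorname{span}(e_1,\dots,e_q)$. Let $\mathbb H_{>q}=\mathbb H\cap\ker\pi_q$, with $\mathbb H_{>0}=\mathbb H$.

By (A1) and the min–max principle, the $j$th eigenvalue of $\iota\iota^*$ lies in $[\lambda_j/a,a\lambda_j]$. The operator $\iota\iota^*-\Sigma_u$ is nonnegative and has rank at most $m$. Hence
$$\lambda_{j+m}/a\le\operatorname{eig}_j(\Sigma_u)\le a\lambda_j.\tag{5}$$

### 4.1 The design

**Lemma 6.** *Let $\ell=a^3\sum_jj^{2\gamma}\tau_j/(1+n\tau_j)$. There is an event $\Omega$, determined by $X$, with $\mathbb P(\Omega^c)\le16ne^{-1/(10\ell)}$, on which*
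$$(2a)^{-1}\sum w_jh_j^2\le\|h\|_X^2\le2a\sum w_jh_j^2\qquad\text{for all }h\in\mathbb H.\tag{6}$$

*Proof.* We may assume $\ell\le1/10$, since otherwise the probability bound exceeds one. Give $\mathbb H$ the Hilbert norm
$$\|h\|_*^2=\|h\|_{\mathbb H}^2+n\|Ah\|_{L^2(G)}^2.$$
This is within a factor $a$ of $\sum w_jh_j^2$. By (A2) and Cauchy–Schwarz, $|Ah(x)|^2\le\ell\|h\|_*^2$. So $Ah(x)=\langle h,\psi_x\rangle_*$ with $\|\psi_x\|_*^2\le\ell$.

The operator $T=\mathbb E\,\psi_{X_1}\otimes\psi_{X_1}$ satisfies $nT\preceq I$ and $\operatorname{tr}T\le\ell$. The centred operators $\Xi_i=\psi_{X_i}\otimes\psi_{X_i}-T$ satisfy $\|\Xi_i\|\le\ell$ and $\sum\mathbb E\Xi_i^2\preceq n\ell T$.

We use the intrinsic-dimension Bernstein inequality [15, Theorem 7.7.1], applied to both signs. For independent centred symmetric matrices with $\|\Xi_i\|\le\ell$ and $\sum\mathbb E\Xi_i^2\preceq D$, it states that
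$$\mathbb P\Big(\Big\|\sum\Xi_i\Big\|\ge t\Big)\le8\frac{\operatorname{tr}D}{\|D\|}\exp\Big(-\frac{t^2/2}{\|D\|+\ell t/3}\Big)\qquad\text{for }t\ge\|D\|^{1/2}+\ell/3.$$
Apply this with $t=1/2$ to a finite-dimensional compression. Take for $D$ the compression of $n\ell T$ with its top eigenvalue raised to $\ell$. Then $\operatorname{tr}D/\|D\|\le1+n\ell\le2n$, and the exponent is $-3/(28\ell)$.

Letting the dimension increase gives $\mathbb P(\|\sum\Xi_i\|>1/2)\le16ne^{-1/(10\ell)}$. On the complement, $\big|\|h\|_X^2-\|h\|_*^2\big|\le\frac12\|h\|_*^2$, which implies (6). ∎

On $\Omega$, (6) gives
$$\|h\|^2\le2a\omega\|h\|_X^2\quad(h\in\mathbb H),\tag{7}$$
$$\|h\|_X^2\le2a^2(1+n\tau_{q+1})\|h\|_{\mathbb H}^2\quad(h\in\mathbb H_{>q}).\tag{8}$$

Let $\rho_1\ge\rho_2\ge\dots$ be the eigenvalues of $K$, padded with zeros. Since $\mathbb H_{>q}$ has codimension $q$, the min–max principle, (8) and (A1) give
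$$\rho_j\le2a^2(1+n\tau_j)\ \text{ on }\Omega,\qquad\mathbb E\sum_{j>q}\rho_j\le\mathbb E\big\|\Phi|_{\mathbb H_{>q}}\big\|_{\mathrm{HS}}^2\le a^2n\sum_{j>q}\tau_j.\tag{9}$$

For population spectral features, $V^\perp=\mathbb H_{>m}$. For empirical spectral features, the nonzero eigenvalues of $K-Q$ are the nonzero $\rho_j$ with $j>m$. In both cases, if $m\ge J$, then (8) and (9) yield
$$\|K-Q\|\le4a^2\ \text{ on }\Omega,\qquad\mathbb E\operatorname{tr}(K-Q)\le a^2n\sum_{j>m}\tau_j.\tag{10}$$

### 4.2 Approximation from the inducing space

The variational mean is governed by
$$\Gamma_u=\sup_{\|h\|_{\mathbb H}\le1}\ \min_{v\in V}\|h-v\|_X^2.$$
Condition (3) controls this quantity through the particular choice $v=Ph$. Part (b) of the next lemma makes a different choice, which reproduces the low frequencies of $h$ exactly. The idea is related to simultaneous approximation in scales of spaces [16], used for deterministic Tikhonov regularisation by Engl and Neubauer [17].

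**Lemma 7.** *(a) On $\Omega$,*
$$\Gamma_u\le1+\|K-Q\|,\qquad\delta_u\le2a\lambda_J(1+\|K-Q\|).$$

*(b) Suppose $\delta_u\le\lambda_q/(4a)$ for some $q\ge1$. Then there is a linear map $\mathcal L:\mathbb H\to V$ with*
$$\pi_q\mathcal Lh=\pi_qh,\qquad\|\mathcal Lh\|_{\mathbb H}^2\le4a|\pi_qh|_\lambda^2.$$
*Consequently, $\Gamma_u\le18a^4(1+n\tau_{q+1})$ on $\Omega$.*

*Proof.* (a) For $z\in V^\perp$, (1) gives $\|z\|_X^2\le(1+\|K-Q\|)\|z\|_{\mathbb H}^2$. Taking $z=h-Ph$ proves the first bound. The second follows from (1), (7) and (4).

(b) For $h\in H_q$,
$$|\pi_q(I-P)h|_\lambda^2\le\lambda_q^{-1}\|(I-P)h\|^2\le\lambda_q^{-1}\delta_u\|h\|_{\mathbb H}^2\le\tfrac14|h|_\lambda^2.$$
Thus $N=\pi_qP|_{H_q}$ differs from the identity by at most $1/2$ in the operator norm induced by $|\cdot|_\lambda$. It is therefore invertible, with inverse of norm at most $2$. The map $\mathcal L=PN^{-1}\pi_q$ has both stated properties.

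Now $h-\mathcal Lh\in\mathbb H_{>q}$ and $\|h-\mathcal Lh\|_{\mathbb H}\le(1+2a)\|h\|_{\mathbb H}\le3a\|h\|_{\mathbb H}$. Apply (8). ∎

### 4.3 Mean and covariance

Define
$$B=\sum_j\min\{1,\lambda_J/\lambda_j\}f_{0,j}^2,\qquad S=J\lambda_J+\sum_{j>J}\lambda_j.$$

**Proposition 8.** *There is a random variable $U\ge0$, not depending on $u$, with $\mathbb EU\le10a^3(B+S)$, such that on $\Omega$, simultaneously for all $u$,*
$$\|\hat f_u-f_0\|^2\le U+4a^2\Gamma_uB,$$
$$\operatorname{tr}\operatorname{Cov}\Psi_u\le J\delta_u+3aS,\qquad\|\operatorname{Cov}\Psi_u\|\le\delta_u+2a\lambda_J.$$

*Proof.* **Covariance.** By (2), $F-\hat f_u$ is a standard Gaussian vector in $(V,\|\cdot\|_X)$. So the norm and trace of $\operatorname{Cov}F$ are the squared operator and Hilbert–Schmidt norms of the inclusion $(V,\|\cdot\|_X)\to H$. Enlarging $V$ to $\mathbb H$ and using (6) and (4), we obtain
$$\|\operatorname{Cov}F\|\le2a\omega\le2a\lambda_J,\qquad\operatorname{tr}\operatorname{Cov}F\le2a\sum w_j^{-1}\le2aS.$$
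Also $\operatorname{Cov}\Psi_u=\operatorname{Cov}F+\Sigma_u$, and (5) gives $\operatorname{tr}\Sigma_u\le J\delta_u+aS$.

**Mean.** The mean is a ridge estimator restricted to $V$, as observed in [18]. Define $\mathcal Ih=(\Phi h,h)\in\mathbb R^n\oplus\mathbb H$, so that $\|\mathcal Ih\|=\|h\|_X$. Let $\mathcal P_V$ be the orthogonal projection onto $\mathcal IV$. Then $\mathcal I\hat f_u=\mathcal P_V(Y,0)$. The normal equations give, for $y\in\mathbb R^n$,
$$\|\mathcal P_V(y,0)\|^2=y^\top Q(I+Q)^{-1}y,\qquad\|(I-\mathcal P_V)(y,0)\|^2=y^\top(I+Q)^{-1}y.\tag{11}$$

Put $\mu=(Af_0(X_i))_{i\le n}$ and $f_*=\pi_Jf_0$. Define
$$\eta=|\mu-\Phi f_*|^2+\|f_*\|_{\mathbb H}^2,\qquad\chi=Z^\top K(I+K)^{-1}Z.$$
Since $\mathcal IV\subset\mathcal I\mathbb H$, we have $\|\mathcal P_V(Z,0)\|^2\le\chi$ for every $V$. The decomposition
$$\mathcal I(\hat f_u-f_*)=\mathcal P_V\big[(\mu,0)-\mathcal If_*+(Z,0)\big]-(I-\mathcal P_V)\mathcal If_*$$
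is orthogonal. Therefore
$$\|\hat f_u-f_*\|_X^2\le2\eta+2\chi+\Gamma_u\|f_*\|_{\mathbb H}^2.\tag{12}$$

By (A1) and (4), $\omega\|f_*\|_{\mathbb H}^2\le aB$ and
$$\omega\,\mathbb E\eta\le a\omega\Big(n\kappa_{J+1}^2\sum_{j>J}f_{0,j}^2+\sum_{j\le J}f_{0,j}^2/\lambda_j\Big)\le aB.$$
By (9) and (4),
$$\mathbb E\chi\le J+a^2n\sum_{j>J}\tau_j,\qquad\text{so}\qquad\omega\,\mathbb E\chi\le a^2S.\tag{13}$$
Finally, $\|f_*-f_0\|^2\le B$. Combining these bounds with (7) and (12) proves the claim with $U=2B+8a\omega(\eta+\chi)$. ∎

## 5. Proofs of Theorems 1 and 2

We first specialise to the rescaled priors $\Pi_k$ in the mild case. Note that $\Pi=\Pi_{k_n}$.

**Corollary 9.** *Let $k,L\ge1$. There are an event $\Omega_k$ and a random variable $U_k$ with*
$$\mathbb P(\Omega_k^c)\le16n\exp(-cnk^{-1-2\gamma}),\qquad\mathbb EU_k\le C_L\big(k^{1+2p}/n+k^{-\min(2\beta,1+2\alpha)}\big),$$
*such that the following holds on $\Omega_k$. Every $u$ with $\delta_u\le Lk^{-1-2\alpha}$ under $\Pi$ satisfies, under $\Pi_k$,*
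$$\Gamma_u\le C_L,\quad\|\hat f_u-f_0\|^2\le U_k,\quad\operatorname{tr}\operatorname{Cov}\Psi_u\le C_L\frac{k^{1+2p}}n,\quad\|\operatorname{Cov}\Psi_u\|\le C_L\frac{k^{2p}}n.$$

*Proof.* Passing to $\Pi_k$ multiplies $\lambda_j$ and $\delta_u$ by $t_k$ and leaves $a$ unchanged. For the rescaled sequences,
$$n\tau_j=(k/j)^\nu,\qquad J=\lfloor k\rfloor,\qquad\lambda_J\le Ck^{2p}/n,\qquad S\le Ck^{1+2p}/n.$$
Since $\nu-2\gamma>1$, we have $\ell\le Ck^{1+2\gamma}/n$. Moreover,
$$B\le R^2\max_jj^{-2\beta}\min\{1,(j/J)^{1+2\alpha}\}\le R^2J^{-\min(2\beta,1+2\alpha)}.$$

Let $\Omega_k$ be the event of Lemma 6, and set
$$c_L=(16a^2L)^{-1},\qquad q=\lfloor c_Lk\rfloor.\tag{14}$$
If $q\ge1$, then $Lk^{-1-2\alpha}\le q^{-1-2\alpha}/(4a)$. So Lemma 7(b) applies and gives $\Gamma_u\le18a^4(1+c_L^{-\nu})$. If $q=0$, the same bound follows from (8) by taking $v=0$. Now apply Proposition 8. ∎

**Proof of Theorem 1.** We use the identity $n\varepsilon_n^2=k_n^{1+2\alpha}r_n^2$, which also shows that $n\varepsilon_n^2\to\infty$.

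*(i) implies (ii).* Gaussian concentration gives, for $x>0$,
$$\Psi_u\Big(\|f-f_0\|>\|\hat f_u-f_0\|+\sqrt{\operatorname{tr}\operatorname{Cov}\Psi_u}+\sqrt{2x\|\operatorname{Cov}\Psi_u\|}\Big)\le e^{-x}.$$
Take $x=n\varepsilon_n^2$ and apply Corollary 9 with $k=k_n$. We have $\mathbb P(\Omega_{k_n})\to1$ because $\nu>1+2\gamma$. On $\Omega_{k_n}\cap\{\delta_u\le Lk_n^{-1-2\alpha}\}$, the radius above is at most $U_{k_n}^{1/2}+C_Lr_n$, and $\mathbb EU_{k_n}\le C_Lr_n^2$. By (i), this event has limiting probability arbitrarily close to one when $L$ is large. The radius is therefore $O_P(r_n)$, which proves (ii).

*(ii) implies (i).* Let $g$ be a unit top eigenvector of $\Sigma_u$. Under $\Psi_u$, the variable $\langle f-f_0,g\rangle$ is normal with variance at least $\delta_u$. Hence, for $r>0$,
$$\Psi_u(\|f-f_0\|>r)\ge\mathbb P\big(|N(0,1)|>r/\sqrt{\delta_u}\big)\ge ce^{-r^2/\delta_u}.$$
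So (ii) implies that, with probability tending to one,
$$\delta_u\le\frac{2M_n^2r_n^2}{n\varepsilon_n^2}=2M_n^2k_n^{-1-2\alpha}.$$
This holds for every $M_n\to\infty$, which is (i).

*Part (a)* follows from Lemma 7(a) and (10).

*Part (b).* By (5), $\Sigma_u$ has $m$ eigenvalues of size at least $\lambda_{2m}/a$. Condition on $F$ and apply Anderson's inequality. Together with the Chernoff bound $\mathbb P(\chi_m^2\le xm)\le(ex)^{m/2}$, this gives
$$\Psi_u\big(\|f-f_0\|^2\le e^{-3}m\lambda_{2m}/a\big)\le\mathbb P(\chi_m^2\le e^{-3}m)\le e^{-m}.\qquad∎$$

**Proof of Theorem 2.** Here $J\asymp(\log n)^{1/p}$. Since $\tau_j<1/n$ for $j>J$,
$$\ell\le CJ^{1+2\gamma}/n+Cn^{-1/2}\sum_jj^{2\gamma}\tau_j^{1/2}=O(n^{-1/2}).$$
Hence $\mathbb P(\Omega)\to1$.

The quantity $S$ decays faster than every power of $J$. For $j<J/2$ we have $\lambda_J/\lambda_j\le\exp(-c_2(1-2^{-p})J^p)$. Splitting the sum defining $B$ at $J/2$ therefore gives $B\le CJ^{-2\beta}$.

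Under either hypothesis, Lemma 7 gives $\Gamma_u=O_P(1)$ and $\delta_u=O_P(\lambda_J)$. Proposition 8 then yields $\int\|f-f_0\|^2d\Psi_u=O_P(J^{-2\beta})$. Markov's inequality and bounded convergence finish the proof. ∎

## 6. Proof of Theorem 3

Here $\mathbb H$ is the Sobolev space $H^\sigma$, and $\|f\|_\beta\asymp\|f\|_{H^{d\beta}}$. The space $V^\perp$ consists of the functions in $H^\sigma$ that vanish on $T_n$.

**(a) Sufficiency.** We use the following sampling inequality [19]. For $\sigma>d/2$, if $z\in H^\sigma((0,1)^d)$ vanishes on a finite subset of $[0,1]^d$ with sufficiently small fill distance $h$, then $\|z\|_{L^2}\le Ch^\sigma\|z\|_{H^\sigma}$.

For small $h_n$, the fill distance of $T_n$ in the cube is at most $(1+\sqrt d)h_n$. So (1) gives
$$\delta_u\le Ch_n^{d(1+2\alpha)},\tag{15}$$
and Theorem 1 applies.

**(a) Necessity.** Choose $t_0$ at distance $h_n$ from $T_n$. Fix a nonzero smooth function $\varphi$ supported in the open ball of radius $d^{-1/2}$, and put $z=\varphi((\cdot-t_0)/h_n)$. Since $h_n\le\sqrt d/2$, this defines a function on the torus, and $z\in V^\perp$.

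For each $s\ge0$ we have $\|z\|_{H^s}\asymp h_n^{d/2-s}$. This follows by scaling for integer $s$, and by log-convexity of the Sobolev norms for other $s$.

Put $g=(1-\Delta)^\sigma z$ and $f_0=Rg/\|g\|_\beta$. Then $f_0\in\mathcal F_\beta$ and $\|f_0\|\asymp h_n^{d\beta}$. For $v\in V$,
$$\langle v,g\rangle=\langle v,z\rangle_{\mathbb H}=0.$$
Since $\hat f_u\in V$, the variable $\langle f,f_0\rangle$ is a centred Gaussian under $\Psi_u$. Whenever it is nonpositive, $\|f-f_0\|\ge\|f_0\|$. Thus, for all data,
$$\Psi_u(\|f-f_0\|\ge ch_n^{d\beta})\ge\tfrac12.$$
Uniform contraction at rate $k_n^{-\beta}$ therefore forces $h_n=O(k_n^{-1/d})$.

**(b)** Split the torus into $q^d$ equal cubes, where $q=\lceil(2m_n)^{1/d}\rceil$. At least half have no point of $T_n$ in their interior. Place a rescaled copy of a fixed nonnegative smooth bump of height one inside each such cube, and let $z$ be the sum.

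Then $z\in V^\perp$ and $z_1=\int z\ge c$. Scaling and interpolation give $\|z\|_{\mathbb H}^2\le Cq^{2\sigma}\le Cm_n^{1+2\beta}$. By (1) and (A1),
$$\mathbb E\|K-Q\|\ge\frac{n\|Az\|_{L^2(G)}^2}{\|z\|_{\mathbb H}^2}\ge\frac{nz_1^2}{a\|z\|_{\mathbb H}^2}\ge cnm_n^{-1-2\beta}.$$

**(c)** The same function $z$ gives
$$\operatorname{Var}_{\Psi_u}(f_1)\ge\langle\Sigma_ue_1,e_1\rangle\ge z_1^2/\|z\|_{\mathbb H}^2\ge ck_n^{-1-2\beta}.$$
We have $\|A(f-f_0)\|_{L^2(G)}\ge a^{-1/2}|f_1-f_{0,1}|$ and $\varepsilon_n=k_n^{-\beta-p}$. Bounding the normal density of $f_1$ by its maximum proves the second assertion.

The exact posterior variance of $f_1$ is $\sup_{h\ne0}h_1^2/\|h\|_X^2$, which is at most $2a/n$ on $\Omega$. So on $\Omega$ the ratio $x$ of the variational variance to the exact one is at least $ck_n^{2p}$. Taking marginals does not increase the KL divergence, so the divergence is at least $(x-1-\log x)/2$. Since $n\varepsilon_n^2=k_n$, the first assertion follows. ∎

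## 7. Proof of Theorem 4

The claims about spectral features follow from (10) and Lemma 7(a), applied under each $\Pi_k$. The claim about grids follows from (15), with the trivial bound $\delta_u\le a\lambda_1$ for bounded $k$.

Since $\beta_0+p>\gamma$, all the events $\Omega_k$, $k\in\mathcal K$, hold together with probability tending to one. We work on this event, and on the event where the assumed bounds on $\delta_{u^{(k)}}$ hold. Both are determined by $X$.

Let $k_*\in\mathcal K$ be the largest power of two not exceeding $n^{1/(1+2\beta+2p)}$. Put $W_k=Q_k(I+Q_k)^{-1}$ and
$$b_k=\mu^\top(I-W_k)\mu,\qquad d_k=\log\det(I+Q_k)-\operatorname{tr}W_k,\qquad g_k=b_k+d_k.$$
The inequality $-\log(1-x)-x\ge x^2/2$ on $[0,1)$ gives $d_k\ge\frac12\operatorname{tr}W_k^2$.

**Step 1: an oracle inequality.** Expanding $Y=\mu+Z$ gives
$$\mathcal C_k=|Z|^2+g_k+\zeta_k+\vartheta\operatorname{tr}(K_k-Q_k),$$
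where
$$\zeta_k=2\mu^\top(I-W_k)Z-(Z^\top W_kZ-\operatorname{tr}W_k).$$
Given $X$, the variable $\zeta_k$ is centred, with variance $4|(I-W_k)\mu|^2+2\operatorname{tr}W_k^2\le4g_k$. By Chebyshev's inequality,
$$\mathbb P\big(|\zeta_k|>g_k/2+k_*\mid X\big)\le\frac{4g_k}{(g_k/2+k_*)^2}\le\frac2{k_*}.$$
Since $|\mathcal K|=O(\log n)=o(k_*)$, with probability tending to one none of these deviations occurs. Then $\mathcal C_{\hat k}\le\mathcal C_{k_*}$ implies
$$g_{\hat k}\le3g_{k_*}+4k_*+2\vartheta\operatorname{tr}(K_{k_*}-Q_{k_*}).\tag{16}$$

**Step 2: the right side of (16) is $O_P(k_*)$.** Take $f_*$ and $\eta$ as in Proposition 8, under $\Pi_{k_*}$. Since $2\beta\le1+2\alpha$,
$$\mathbb E\eta\le aR^2\big(nk_*^{-2\beta-2p}+t_{k_*}^{-1}k_*^{1+2\alpha-2\beta}\big)\le Ck_*.$$
By (11), $b_{k_*}$ is the squared distance from $(\mu,0)$ to $\mathcal IV$. So Corollary 9 gives
$$b_{k_*}\le2\eta+2\Gamma_{u^{(k_*)}}\eta\le C_L\eta.$$
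By (9), applied under $\Pi_{k_*}$,
$$d_{k_*}\le\log\det(I+K_{k_*})\le\sum_{j\le k_*}\log\big(1+4a^2(k_*/j)^\nu\big)+\sum_{j>k_*}\rho_j=O_P(k_*).$$
The trace term in (16) is $O_P(k_*)$ by assumption. Hence $g_{\hat k}=O_P(k_*)$.

**Step 3: $\hat k=O_P(k_*)$.** Fix $k\in\mathcal K$, work under $\Pi_k$, and take $q$ from (14). Suppose $q\ge1$. For $h\in H_q$ and $v=\mathcal Lh$, (6) and Lemma 7(b) give
$$\|v\|_X^2\ge\frac{n\tau_q}{2a}|h|_\lambda^2\ge\frac{c_L^{-\nu}}{8a^2}\|v\|_{\mathbb H}^2\ge2\|v\|_{\mathbb H}^2.$$
Thus $|\Phi v|^2\ge\|v\|_{\mathbb H}^2$ on the $q$-dimensional subspace $\mathcal LH_q$ of $V$. So $Q_k$ has $q$ eigenvalues of size at least one, and $W_k$ has $q$ eigenvalues of size at least $1/2$. It follows that
$$g_k\ge d_k\ge\lfloor c_Lk\rfloor/8.$$
This is also true when $q=0$. Step 2 now gives $\hat k=O_P(k_*)$.

**Step 4: the risk.** Let $\hat f_k$ be the mean of $\Psi_k$. In this step $\|\cdot\|_{\mathbb H}$ is the norm of the unscaled prior. Orthogonality and (11) give
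$$|\mu-\Phi\hat f_k|^2+t_k^{-1}\|\hat f_k\|_{\mathbb H}^2=b_k+Z^\top W_kZ.\tag{17}$$
By (13), $\mathbb EZ^\top W_kZ\le Ck$. Since $\mathcal K$ is dyadic, $\mathbb E\sum_{k\le Mk_*}Z^\top W_kZ\le CMk_*$ for each $M$. Together with Steps 2 and 3, this shows that (17) is $O_P(k_*)$ at $k=\hat k$.

Step 3 also gives $t_{\hat k}/t_{k_*}=O_P(1)$. Combining this with $\eta=O_P(k_*)$, we obtain
$$|\Phi(\hat f_{\hat k}-f_*)|^2+t_{k_*}^{-1}\|\hat f_{\hat k}-f_*\|_{\mathbb H}^2=O_P(k_*).$$
Apply (7) under $\Pi_{k_*}$, where $\omega\le k_*^{2p}/n$. This gives $\|\hat f_{\hat k}-f_*\|^2=O_P(k_*^{1+2p}/n)$.

Finally, $\|f_*-f_0\|^2\le R^2k_*^{-2\beta}$, and Corollary 9 gives $\operatorname{tr}\operatorname{Cov}\Psi_{\hat k}\le C_L\hat k^{1+2p}/n$. Since $k_*^{1+2p}/n\le k_*^{-2\beta}$,
$$\int\|f-f_0\|^2\,d\Psi_{\hat k}=O_P(k_*^{-2\beta}).$$
Markov's inequality proves the theorem. ∎

## 8. Proof of Theorem 5

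The lower bounds use Le Cam's two-point argument. Suppose that $f^\circ\in\mathcal F_\beta$, and that the laws of the data under $0$ and $f^\circ$ are within total variation distance $1/2$. Then every estimator has error at least $\|f^\circ\|/2$ with probability at least $1/4$ under one of the two.

**(a)** Partition the positive integers into blocks $I_l=\{2^l,\dots,2^{l+1}-1\}$, $l\ge0$. Define a probability measure by
$$G(\{x\})=(1-2^{-2\gamma})2^{-l(1+2\gamma)}\qquad(x\in I_l).$$
Let $(g_j)_{j\in I_l}$ be the rows of a Hadamard matrix of order $2^l$, viewed as functions supported on $I_l$ and multiplied by $G(I_l)^{-1/2}$. These functions form an orthonormal basis of $L^2(G)$, and $\|g_j\|_\infty\le Cj^\gamma$. Put $Ae_j=j^{-p}g_j$.

Take the least $l$ with $2^{l(1+2\gamma)}\ge2n$. There is an $f^\circ\in\operatorname{span}(e_j:j\in I_l)$ with $\|f^\circ\|_\beta=R$ such that $Af^\circ$ is supported on the single point $2^l$. The two data laws are within total variation distance $nG(\{2^l\})\le1/2$. Moreover,
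$$\|f^\circ\|\ge R2^{-(l+1)\beta}\ge cn^{-\beta/(1+2\gamma)}.$$

**(b)** Choose $\alpha>\max(\beta,\gamma)$ and $k=c'(n/\log n)^{1/(1+2\gamma)}$, with $c'$ small enough that $\mathbb P(\Omega_k^c)\to0$. Use $\Pi_k$ with $\lceil k\rceil$ population spectral features, for which (1) gives $\delta_u\le ak^{-1-2\alpha}$ under $\Pi$. Since $\beta+p\le\gamma$, we have $k^{1+2p}/n\le k^{-2\beta}$ for large $n$. Corollary 9 gives the rate $k^{-\beta}$.

**(c)** We use the singular value decomposition in [20]. Normalise $A$ to average over chords of the unit disc. Parametrise a chord by its distance $\cos\theta$ from the origin and its angle $\phi$. The design law is
$$dG=2\pi^{-2}\sin^2\theta\,d\theta\,d\phi\qquad\text{on }[0,\pi/2]\times[0,2\pi).$$
The singular values are $(q+1)^{-1/2}$. The singular functions in $L^2(G)$ are the normalised real and imaginary parts of
$$\frac{\sin((q+1)\theta)}{\sin\theta}\,e^{il\phi},\qquad0\le l\le q,\quad q-l\text{ even}.$$
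Ordering by $q$ gives $j\asymp(q+1)^2$, so $p=1/4$ and $\gamma=1/2$. Theorem 1 gives the upper bound for $\alpha=\beta>1/4$.

For the lower bound, fix an even smooth $\varphi$ supported in $(-1,1)$ with $\varphi(0)=1$. For an integer $M\ge1$, let
$$D(t)=\sum_{k\in\mathbb Z}\varphi(k/M)\cos2kt.$$
Poisson summation gives $|D(t)|\le C_NM(1+M\operatorname{dist}(t,\pi\mathbb Z))^{-N}$ for every $N$. Define
$$\psi(\theta,\phi)=\frac{\sin((4M+1)\theta)}{\sin\theta}D(\theta)D(\phi).$$
Since $\varphi$ is even,
$$\psi(\theta,\phi)=\sum_{|k|,|k'|<M}\varphi(k/M)\varphi(k'/M)\frac{\sin((4M+2k+1)\theta)}{\sin\theta}\cos2k'\phi.$$
Each term is a multiple of a singular function, with $q=4M+2k<6M$ and $l=2|k'|<q$. So $\psi=Ag$ for some $g$ in the span of the first $CM^2$ basis vectors. The coefficient with $(q,l)=(4M,0)$ equals one, so $\|g\|_\beta\ge\|g\|\ge\|\psi\|_{L^2(G)}\ge1$.

Put $f^\circ=Rg/\|g\|_\beta$. Then $\|f^\circ\|\ge cM^{-2\beta}$ and $|Af^\circ|\le R|\psi|$.

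For small $\epsilon'>0$, let
$$\mathcal B=\{\theta\le M^{\epsilon'-1},\ \operatorname{dist}(\phi,\pi\mathbb Z)\le M^{\epsilon'-1}\}.$$
The factor $\sin^2\theta$ in $dG$ cancels the denominator of $\psi^2$. Hence
$$G(\mathcal B)\le CM^{4\epsilon'-4},\qquad\int_{\mathcal B^c}\psi^2dG\le C\sup_{\mathcal B^c}D(\theta)^2D(\phi)^2\le C_NM^{4-2N\epsilon'}.$$
Compare the data laws under $f^\circ$ and $0$ with the law whose regression function is $\mathbf 1_{\mathcal B^c}Af^\circ$. Coupling and Pinsker's inequality bound their total variation distance by
$$nG(\mathcal B)+\frac R2\Big(n\int_{\mathcal B^c}\psi^2dG\Big)^{1/2}.$$
This tends to zero for $M=\lceil n^{1/(4-5\epsilon')}\rceil$ and $N$ large. So $n^{-2\beta/(4-5\epsilon')}$ is a lower rate, and $\epsilon'$ can be taken arbitrarily small. Finally, $\beta/2<\beta/(3/2+2\beta)$ exactly when $\beta<1/4$. ∎
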